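\documentclass[11pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\ep}{\varepsilon}

\title{A short proof of the Ore-degree threshold\\ for the square of a Hamiltonian cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ch\^au proved that a graph on $n\geq n_0$ vertices contains the square of a Hamiltonian cycle if its minimum degree exceeds $n/3+2$ and any two non-adjacent vertices have degree sum at least $(4n-1)/3$. DeBiasio, Faizullah and Khan removed the regularity and blow-up lemmas from the proof, but kept Ch\^au's analysis of the extremal cases. We give a short, self-contained proof of the whole theorem. The main step uses the optimal square paths of Fan and Kierstead to show that an almost spanning square cycle is enough, as long as a few vertices of small degree are suitably placed on it. This step applies to extremal and non-extremal graphs alike, so neither case needs a spanning construction of its own.
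\end{abstract}

\section{Introduction}

\subsection{Notation and Definitions}

Let $G=(V,E)$ be a graph. We write $u\sim v$ if $uv\in E$, and say that $v$ \emph{misses} $u$ if $u\neq v$ and $u\not\sim v$. The set of common neighbors of $v_1,\dots,v_l$ is $N(v_1,\dots,v_l)$, and $\deg(v,S)=|N(v)\cap S|$. The numbers of edges inside $A$, and between disjoint sets $A$ and $B$, are $e(A)$ and $e(A,B)$. The minimum degree is $\delta(G)$, and $\delta_2(G)$ is the least degree sum of two distinct non-adjacent vertices.

A \emph{square path} is a sequence of distinct vertices $u_1u_2\dots u_p$ with $u_i\sim u_j$ whenever $1\leq |i-j|\leq 2$. Its \emph{end edges} are the ordered pairs $u_1u_2$ and $u_{p-1}u_p$. A \emph{square cycle} is defined in the same way with cyclic indices, and $C_n^2$ is the square cycle on $n$ vertices. A \emph{segment} is a sequence of consecutive vertices; a segment of a cycle must omit at least one vertex. A \emph{$k$-chord} is an edge $u_iu_{i+k}$ of $G$. We often identify paths and cycles with their vertex sets.

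\subsection{Squares of Cycles}

By Dirac's theorem \cite{D}, minimum degree $n/2$ forces a Hamiltonian cycle. P\'osa (see \cite{E}) conjectured that minimum degree $2n/3$ forces its square. Fan and Kierstead proved an asymptotic version \cite{FK1} and the version for paths \cite{FK2}. They also showed that it is enough to find a square cycle on more than $2n/3$ vertices \cite{FK3}. Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} settled the conjecture for large $n$ with the regularity and blow-up lemmas. Proofs without these lemmas were found by Levitt, S\'ark\"ozy and Szemer\'edi \cite{LSS} and by Ch\^au, DeBiasio and Kierstead \cite{CDK}.

\subsection{Ore-type conditions}

Ore \cite{O} weakened Dirac's hypothesis to $\delta_2(G)\geq n$. The corresponding result for squares is due to Ch\^au \cite{C}. (For asymptotic results on higher powers, see Lang and Sanhueza-Matamala \cite{LS}.)

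\begin{theorem}[Ch\^au]\label{main}
For all sufficiently large $n$, every graph $G$ on $n$ vertices with $\delta_2(G)\geq \frac{4n-1}{3}$ and $\delta(G)>\frac n3+2$ contains $C_n^2$.
\end{theorem}

Ch\^au treats non-extremal graphs by the regularity--blow-up method, and then analyzes three extremal cases in detail. DeBiasio, Faizullah and Khan \cite{DFK} gave a second proof with a smaller threshold for $n$. They cover a non-extremal graph by complete tripartite graphs of logarithmic size, connect these, and insert the leftover vertices. For the extremal cases they refer to \cite{C}, supplying a substitute for the blow-up lemma.

Our purpose is to prove all of Theorem \ref{main}, extremal cases included, more simply. We need no regularity lemma, Erd\H{o}s--Stone theorem, tiling theorem or absorbing path, and we do not assume any case of P\'osa's conjecture. The only outside tool is Chernoff's bound (see \cite{JLR}): a binomial random variable with mean $\mu$ differs from $\mu$ by at least $\mu/2$ with probability at most $2e^{-\mu/12}$.

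\subsection{Outline of the Proof}

From now on $G$ satisfies the hypotheses of Theorem \ref{main}, and
\[
1/n\ll\eta\ll\gamma\ll\ep\ll\beta\ll1.
\]
All the requirements behind this hierarchy are polynomial, so no tower function arises. For $v\in V$ and $S\subseteq V$, put
\[
\sigma(v,S)=3\deg(v,S)-2|S|\qquad\text{and}\qquad \sigma(v)=\sigma(v,V)=3\deg(v)-2n.
\]
Thus each neighbor of $v$ in $S$ contributes $1$, every other vertex of $S$ contributes $-2$, and $\sigma(v,S)\equiv|S|\pmod 3$. The condition on $\delta_2(G)$ becomes
\begin{equation}\label{ore}
\sigma(u)+\sigma(v)\geq-1\quad\text{whenever $u$ misses $v$.}
\end{equation}
Call $v$ \emph{high} if $\sigma(v)\geq0$, \emph{low} if $\sigma(v)<0$, and \emph{very low} if $\sigma(v)<-20$. Let $L$ be the set of low vertices, $L_1$ the set of very low vertices, and $L_0=L\setminus L_1$. As in \cite{DFK}, we will use repeatedly that $L$ is a clique, which is immediate from \eqref{ore}.

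\begin{definition}[Anchored]
A square cycle $C$ is \emph{anchored} if
\begin{enumerate}
\item[(A)] some four consecutive vertices of $C$ are low, or
\item[(B)] $|L|\leq9$, $L\subseteq C$, and $L_0$ lies in a segment of $C$ with three vertices.
\end{enumerate}
\end{definition}

\begin{definition}[Extremal]
The graph $G$ is \emph{extremal} if $\delta(G)\geq(\frac23-\ep)n$ and there are disjoint sets $V_1,V_2$, each of size at least $(\frac13-\ep)n$, with $e(V_1)+e(V_2)\leq\ep n^2$ or $e(V_1,V_2)\leq\ep n^2$.
\end{definition}

We first find an anchored square cycle on at least $0.999n$ vertices. This is done greedily if $G$ is extremal (Theorem \ref{ext}), and by joining at most $60$ square paths otherwise (Theorem \ref{nonext}). Then we show that any such cycle forces $C_n^2\subseteq G$ (Theorem \ref{insert}). These three results give Theorem \ref{main}.

This plan is modeled on the proof of P\'osa's conjecture for large graphs in \cite{CDK}, where the last step is supplied by \cite{FK3}. Optimal square paths and the bound in Lemma \ref{FK} are due to Fan and Kierstead \cite{FK1,FK2}, and connecting through a reserved set of vertices goes back to \cite{FK1} and to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. The main new point is Theorem \ref{insert}, an Ore-type substitute for \cite{FK3}. The method of Fan and Kierstead exchanges vertices on and off the cycle, and under an Ore-type condition this may strand a low vertex. Anchoring removes the difficulty. In case (A) any low vertex can be put back, and in case (B) there are so few low vertices that we can forbid their removal.

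Two simple facts are needed in both cases.

\begin{fact}\label{triple}
If $x,y,z$ are distinct and $x\not\sim y$, then $|N(x,y,z)|\geq 2+\frac13(\sigma(x)+\sigma(y)+\sigma(z))$. In particular, $|N(x,y,z)|\geq2$ if $z$ is high.
\end{fact}

\begin{proof}
We have $|N(x,y)|\geq\deg(x)+\deg(y)-(n-2)$, and at most $n-\deg(z)$ of these vertices lie outside $N(z)$. The second statement follows from \eqref{ore} by rounding up.
\end{proof}

\begin{fact}\label{six}
If $T_1,\dots,T_6$ are disjoint sets and $D_1,\dots,D_6$ are sets of size two, then $D_i\cap T_j=D_j\cap T_i=\emptyset$ for some $i\neq j$.
\end{fact}

\begin{proof}
At most $12$ of the $15$ pairs $\{i,j\}$ can fail.
\end{proof}

\section{Extremal case}

\begin{theorem}[Extremal case]\label{ext}
If $G$ is extremal, then it has an anchored square cycle on at least $0.999n$ vertices.
\end{theorem}

\begin{proof}
It suffices to find a square cycle of this length on which $\min\{4,|L|\}$ low vertices are consecutive.

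Shrink $V_1$ and $V_2$ to size $\lceil(\frac13-\ep)n\rceil$ and let $V_0$ be the rest of $V$. We call $V_0,V_1,V_2$ \emph{classes} and read their indices modulo $3$. Every vertex misses at most $(\frac13+\ep)n$ vertices, and the extremal condition accounts for all but $O(\ep n^2)$ of the non-edges meeting $V_1\cup V_2$. Hence, in one of the following two cases, each listed pair has only $O(\ep n^2)$ non-edges:
\begin{enumerate}
\item[1.] $(V_0,V_1)$, $(V_0,V_2)$, $(V_1,V_2)$;
\item[2.] $(V_0,V_1)$, $(V_0,V_2)$, $(V_1,V_1)$, $(V_2,V_2)$; here also $e(V_1,V_2)\leq\ep n^2$.
\end{enumerate}
After removing $O(\sqrt\ep\, n)$ vertices from the classes, each class has at least $(\frac13-\beta)n$ vertices, and in each listed pair every vertex of either class misses at most $\beta n$ vertices of the other. This justifies the greedy choices below.

Say that $v\in V$ \emph{sees} $V_i$ if $\deg(v,V_i)\geq10\beta n$. A vertex that does not see $V_i$ misses at most $12\beta n$ vertices of the other two classes, so every vertex sees at least two classes. Also, any two vertices have at least $n/10$ common neighbors in some class.

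\medskip\noindent\textbf{Case 1.}
Let $Q$ consist of $\min\{4,|L|\}$ low vertices, enlarged to an edge if $|L|\leq1$. An ordered pair $(q',q)$ from $Q$ has a \emph{positive exit} if, for some $i$, the two vertices have $n/10$ common neighbors in $V_i$ and $q$ sees $V_{i+1}$. A \emph{negative exit} is defined with $V_{i-1}$ in place of $V_{i+1}$. Every ordered pair has an exit.

We claim that $Q$ has an ordering $q_1\dots q_m$ in which $(q_2,q_1)$ and $(q_{m-1},q_m)$ have exits of opposite signs. If $q_1$ can be chosen to see all three classes, or $q_1,q_2$ can be chosen to fail to see the same class, then $(q_2,q_1)$ has exits of both signs. Otherwise each vertex of $Q$ fails to see one class, and these classes are distinct. Then $m\leq3$, and we can order $Q$ so that, for some $h$, each $q_r$ fails to see $V_{h+r}$. Now $(q_2,q_1)$ has a negative exit and $(q_{m-1},q_m)$ has a positive one.

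Reversing the order if necessary, we obtain a square path $z'zq_1\dots q_myy'$ with $z'\in V_{i-1}$, $z\in V_i$, $y\in V_j$ and $y'\in V_{j+1}$, for some $i,j$. Extend it greedily through $V_{j+2},V_{j+3},\dots$ until some class has fewer than $10\beta n$ unused vertices. Continue for at most four more steps, ending with a vertex of $V_i\cap N(z')$ and a vertex of $V_{i+1}\cap N(z',z)$. This closes a square cycle on $(1-O(\beta))n$ vertices.

\medskip\noindent\textbf{Case 2.}
A \emph{link} is a square path with one end edge inside $V_1$ and the other inside $V_2$.

\begin{claim}
There are two disjoint links on six vertices each, and a set $Q$ of $\min\{4,|L|\}$ low vertices disjoint from both.
\end{claim}

\begin{proof}
Call $(a,b_1,b_2)\in V_0\times V_1\times V_2$ \emph{proper} if $a$ is high, $a\sim b_1$, $a\sim b_2$ and $b_1\not\sim b_2$. A low vertex of $V_0$ has fewer than $4\beta n$ neighbors in $V_0$, so the clique $L\cap V_0$ has at most $4\beta n+1$ vertices. Thus all but an $O(\beta)$ fraction of the triples are proper. By Fact \ref{triple}, a proper triple has at least two common neighbors.

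If $1\leq|L|\leq15$, fix $Q$ now. Each $q\in Q$ has degree below $2n/3$, so by the AM--GM inequality it is a common neighbor of at most $(2n/9)^3$ triples, which is less than $30\%$ of them. By Markov's inequality, at least $40\%$ of the triples have fewer than $\min\{2,|Q|\}$ common neighbors in $Q$. Nearly all of these are proper and consist of high vertices. In such a triple some vertex misses a low vertex. It has $\sigma>0$: this is automatic if $3\nmid n$, and follows from \eqref{ore} if $3\mid n$. So by Fact \ref{triple} the triple has three common neighbors, two of which lie outside $Q$. If $L=\emptyset$ or $|L|\geq16$, put $Q=\emptyset$ for the moment.

In either case we can choose six disjoint proper triples avoiding $Q$, each with two common neighbors outside $Q$. By Fact \ref{six}, two of the triples can be given a common neighbor each so that the resulting sets $\{a,b_1,b_2,x\}$ are disjoint and avoid $Q$. In such a set, $x$ sees $V_1$ or $V_2$, say $V_2$. Then $b_1'b_1axb_2b_2'$ is a link for any unused $b_1'\in V_1\cap N(b_1,a)$ and $b_2'\in V_2\cap N(x,b_2)$. This gives the two links. If $|L|\geq16$, we now choose $Q$ outside them.
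\end{proof}

If $Q\neq\emptyset$, order it arbitrarily and extend it at each end in turn as follows. Append two vertices of $V_0\cup V_1\cup V_2$. If one lies in $V_1$ and the other in $V_2$, append a vertex of $V_0$. The last two vertices now lie in $V_0\cup V_i$ for some $i\in\{1,2\}$, and we append two vertices of $V_i$. If the resulting path is a link, discard one of the other two links.

We now have two links, and possibly one more path with both end edges in $V_1$ or both in $V_2$. For $i=1,2$, extend the first link at its end in $V_i$ by repeating the pattern $V_0V_iV_i$ exactly $\lfloor(\frac16-10\beta)n\rfloor$ times. Two end edges inside $V_i$ can be joined through two unused vertices of $V_i$. So the paths can be joined into a square cycle on $(1-O(\beta))n$ vertices.
\end{proof}

\section{Non-extremal case}

\begin{theorem}[Non-extremal case]\label{nonext}
If $G$ is not extremal, then it has an anchored square cycle on at least $0.999n$ vertices.
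\end{theorem}

In Section \ref{sec:cover} we cover almost all of $G$ by a few square paths. Non-extremality is used only in Section \ref{sec:connect}, where we join them.

\subsection{The Cover}\label{sec:cover}

\subsubsection{Optimal square paths}

The \emph{value} of a square path or cycle is the triple consisting of its numbers of vertices, $3$-chords and $4$-chords. Values are compared lexicographically.

\begin{definition}[Optimal]
Let $F$ be a set of vertices. A square cycle is \emph{$F$-optimal} if it has maximum value among the square cycles containing $F$. A square path is \emph{$F$-optimal} if it has maximum value among the square paths that contain $F$ and have the same end edges.
\end{definition}

The \emph{word} of a vertex $v$ on a segment $u_1\dots u_m$ has $i$th letter $1$ if $v\sim u_i$, and $0$ otherwise. For $F=\emptyset$, part (ii) of the next lemma is the lemma of Fan and Kierstead \cite{FK1,FK2}. We include a proof because we also need the set $F$ and the rearrangement in part (i).

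\begin{lemma}\label{FK}
Let $P$ be an $F$-optimal square path or cycle in any graph, and let $v\notin P$. Let $S=u_1\dots u_m$ be a segment of $P$ such that $v$ misses no vertex of $F\cap S$.
\begin{enumerate}
\item[(i)] If the word of $v$ on $S$ is $111(011)^j$ with $j\geq0$, and it is not followed on $P$ by $00$, then there is a square path with vertex set $S\cup\{v\}$ that starts with $u_1u_2$ and ends with $u_{m-1}vu_m$.
\item[(ii)] $\sigma(v,S)\leq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vertices of $S$ missed by $v$ are $u_4,u_7,\dots,u_{m-2}$. For $i=4,7,\dots,m+1$ we find a square path $R_i$ on $\{u_1,\dots,u_{i-2}\}$ that starts with $u_1u_2$ and, if $i>4$, ends with $u_{i-4}u_{i-2}$. Then $R_{m+1}vu_m$ is the required path.

Put $R_4=u_1u_2$, and suppose we have $R_i$ with $i\leq m-2$. There is no chord $u_iu_{i+3}$, since otherwise we could lengthen $P$ by using
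\[
R_i\,v\,u_{i-1}u_{i+1}u_iu_{i+2}u_{i+3}
\]
in place of $u_1\dots u_{i+3}$. If $u_i\sim u_{i-3}$, take $R_{i+3}=u_1u_2\dots u_{i-2}\,u_iu_{i-1}u_{i+1}$.

Otherwise $u_i$ lies in no $3$-chord. Replacing $u_i$ by $v$ cannot increase the value of $P$, so it creates no $3$-chord at $v$. Hence $i>4$, and $v$ misses $u_{i+3}$ if that vertex exists. By hypothesis, $v$ is then adjacent to $u_{i-4}$, and to $u_{i+4}$ if that vertex exists. Comparing the numbers of $4$-chords shows that $u_i\sim u_{i-4}$, and we take $R_{i+3}=R_i\,u_iu_{i-1}u_{i+1}$.

(ii) Take a shortest counterexample $S$. Each of its non-empty proper initial segments $I$ has $\sigma(v,I)\in\{1,2,3\}$, which forces the word to be $111(011)^j1$. Apply (i) to $u_1\dots u_{m-1}$ and append $u_m$. The result has the same end edges as $S$ and one more vertex, contradicting optimality.
\end{proof}

\subsubsection{Placing the low vertices}

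The next lemma is the only place where we use the hypothesis $\delta(G)>n/3+2$.

\begin{lemma}\label{anchor}
There are at most ten disjoint square paths, each with between two and eight vertices and with no very low vertex in an end edge, such that
\begin{enumerate}
\item[(a)] one of them has four consecutive low vertices, or
\item[(b)] they cover $L$, the vertices of $L_0$ (if any) are consecutive on one of them, $|L_0|\leq3$ and $|L|\leq9$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|L_0|\geq4$, then four vertices of $L_0$ form a path as in (a). If $|L_0|\leq3$ and $L_1=\emptyset$, then $L_0$ itself gives (b), after adding a high neighbor if $|L_0|=1$. So assume that $|L_0|\leq3$ and $L_1\neq\emptyset$.

\begin{claim}\label{exits}
Among any six high vertices with at least two low neighbors each, there are two, $z$ and $z'$, that lie in disjoint triangles $xzu$ and $x'z'u'$ with $x,x'$ high and $u,u'$ low.
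\end{claim}

\begin{proof}
A low vertex misses more than $n/3-1$ vertices, all of them high, while a high vertex misses at most $n/3-1$ vertices. Counting non-edges gives $|L|\leq n/2$. So each of the six vertices $z$ also has at least two high neighbors.

There are two disjoint edges in $N(z)$ that each join a low vertex to a high one. Otherwise a single vertex $c$ meets all such edges. A low and a high vertex of $N(z)\setminus\{c\}$ are then non-adjacent and have no common neighbor in $N(z)\setminus\{c\}$, contrary to Fact \ref{triple}. Let $M_z$ consist of two such edges.

By Fact \ref{six}, we can choose $z\neq z'$ so that $M_z$ avoids $z'$ and $M_{z'}$ avoids $z$. If an edge of $M_z$ is disjoint from an edge of $M_{z'}$, use these two edges. If not, $M_z$ and $M_{z'}$ cover the same four vertices, and we use the two edges of $M_z$.
\end{proof}

Suppose that six high vertices have at least four low neighbors each. Apply Claim \ref{exits}, and choose distinct low vertices $v\in N(z)$ and $v'\in N(z')$ other than $u,u'$. Then $xzuvv'u'z'x'$ satisfies (a).

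So assume that all but five high vertices have at most three low neighbors. Each low vertex $u$ misses a high vertex $w$ with at most three low neighbors, and $|N(u,w)|\geq n/3$, so $u$ has at least $n/3-3$ high neighbors. Hence $|L|(n/3-8)\leq3n$, which gives $|L|\leq9$.

Let $u_0$ be a vertex of minimum degree, so $u_0\in L_1$. Since $\deg(u_0)>n/3+2$,
\begin{equation}\label{three}
|N(u_0,z)|\geq3\quad\text{for every high vertex }z.
\end{equation}
The \emph{type} of a high vertex $z$ is $N(z)\cap L$. Let $K$ be a largest set that contains $u_0$ and is the type of at least $\sqrt n$ high vertices. It exists because there are at most $2^9$ types, and $|K|\leq3$. We first put $K$ on a path.
\begin{itemize}
\item Suppose $K=\{u_0\}$. Then all but $O(\sqrt n)$ high neighbors of $u_0$ have type $K$. By \eqref{three}, the high neighbors of $u_0$ span a graph of average degree greater than $2$, which contains an ordinary path $abcd$. Take $abu_0cd$.
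\item Suppose $K$ meets $L_0$ and $|L_0|\geq2$. Choose $z$ of type $K$. By \eqref{three} there is $x\in N(u_0,z)\setminus K$, and $x$ is high. Take $xzu_0$, followed by the rest of $K\setminus L_0$, then $K\cap L_0$, then $L_0\setminus K$.
\item Otherwise apply Claim \ref{exits} to vertices of type $K$. Take $xzuu'z'x'$, with the third vertex of $K$, if there is one, between $u$ and $u'$.
\end{itemize}
This path contains all or none of $L_0$. If it contains none, we make $L_0$ into a separate path as at the start of the proof.

Finally, let $u\in L_1\setminus K$. It misses at least $\sqrt n$ neighbors of $u_0$ and $\deg(u)\geq\deg(u_0)$, so it has at least $\sqrt n$ neighbors $w$ that miss $u_0$. Each of them has $|N(u,w)|\geq\deg(u_0)+\deg(w)-n\geq(n-1)/3$. Thus $N(u)$ spans at least $n^{3/2}/7$ edges, and so contains an ordinary path $abcd$ of unused high vertices. Adding $abucd$ for each such $u$ gives (b).
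\end{proof}

\subsubsection{Building the cover}

Fix the paths given by Lemma \ref{anchor}, and let $D$ be their vertex set, so $|D|\leq80$.

\begin{lemma}[Cover Lemma]\label{cover}
Let $R\subseteq V\setminus D$ with $|R|\leq10^{-5}n$. Then $G-R$ has at most $60$ disjoint square paths that cover at least $0.999n$ vertices and have no very low vertex in an end edge, such that every square cycle having them as segments is anchored.
\end{lemma}

\begin{proof}
Let $U_0=V\setminus(D\cup R)$. If $|L\cap U_0|\leq3$, let $P_0$ list the vertices of $L\cap U_0$. Otherwise let $P_0$ have maximum value among the square paths in $G[U_0]$ whose end edges lie in $L$. In both cases $P_0$ contains $L\cap U_0$, since $L$ is a clique. If $P_0$ is non-empty, then Lemma \ref{anchor}(a) holds, and we insert $P_0$ in the middle of the four consecutive low vertices. The new path has the same end edges and still has four consecutive low vertices.

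For $i\geq1$, let $U_i=U_{i-1}\setminus P_{i-1}$. Stop if $|U_i|<10^{-4}n$, and otherwise let $P_i$ be a square path of maximum value in $G[U_i]$. Suppose that $P_i$ is defined and $1\leq i\leq50$. Every $v\in U_i$ is high, and Lemma \ref{FK}(ii), applied in $G[U_j]$, gives $\sigma(v,P_j)\leq3$ for $j<i$. Hence
\[
\sigma(v,U_i)\geq-3i-|D|-|R|\geq-|U_i|/5,
\]
that is, $\delta(G[U_i])\geq\frac35|U_i|$. So the last two vertices of $P_i$ have at least $|U_i|/5$ common neighbors in $U_i$, and all of these lie on $P_i$. As $(4/5)^{50}<10^{-4}$, the process stops after at most $50$ paths. These, together with the paths of Lemma \ref{anchor} (with $P_0$ inserted), have the required properties.
\end{proof}

\subsection{Connecting}\label{sec:connect}

\begin{lemma}[Connecting Lemma]\label{connect}
Suppose that $G$ is not extremal. Let $x_1x_2$ and $y_1y_2$ be disjoint edges with no very low vertex, and let $Z\subseteq V$ with $|Z|\leq\eta n$. Then there is a square path $x_1x_2Ty_2y_1$ with $|T|\leq24$ and $T\cap Z=\emptyset$.
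\end{lemma}

\begin{proof}
In this proof the constants implicit in $\Omega(\cdot)$ depend only on $\gamma$. We will find a set $W$ with the following properties.
\begin{enumerate}
\item[(W1)] Any ordered edge with no very low vertex can be extended by at most four vertices, avoiding any given $2\eta n$ vertices, to a square path whose last two vertices have $\Omega(n)$ common neighbors in $W$.
\item[(W2)] For all $w,w'\in W$, the set $N(w,w')$ spans $\Omega(n^2)$ edges.
\item[(W3)] For all $w\in W$ and $a_1,a_6\in N(w)$, there are $\Omega(n^4)$ walks $a_1a_2\dots a_6$ in $G[N(w)]$.
\end{enumerate}
Given $W$, use (W1) to extend $x_1x_2$ and $y_1y_2$ outside $Z$ to disjoint square paths ending in $xa_1$ and $yb_1$. Choose $w\in W\cap N(x,a_1)$ and $w'\in W\cap N(y,b_1)$, then an edge $a_6b_6$ in $N(w,w')$, and then walks $a_1\dots a_6$ in $N(w)$ and $b_1\dots b_6$ in $N(w')$. There are $\Omega(n^{12})$ choices, of which only $O(\eta n^{12})$ meet $Z$ or reuse a vertex. So some choice of $a_2,\dots,a_6,b_2,\dots,b_6$ works for $\Omega(n^2)$ pairs $(w,w')$. Take six distinct vertices, namely three possible values $w_1,w_2,w_3$ of $w$ and three possible values $w_1',w_2',w_3'$ of $w'$. The connection is completed by
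\[
x\,a_1\,w_1\,a_2a_3\,w_2\,a_4a_5\,w_3\,a_6b_6\,w_3'\,b_5b_4\,w_2'\,b_3b_2\,w_1'\,b_1\,y.
\]
It remains to find $W$.

\medskip\noindent\textbf{Case 1:} $\delta(G)=2n/3-t$ with $t>\gamma n$.

Let $W$ be the set of vertices missed by a fixed vertex of minimum degree. Then $|W|=n/3+t-1$, and the vertices of $W$ have degree at least $2n/3+t-1$. A vertex that is not very low has degree at least $2n/3-7$, and so has at least $t-8$ neighbors in $W$. For $w,w'\in W$, $v\in V$ and $x_1,x_2\notin L_1$ we also have
\[
|N(x_1,x_2,w)|\geq t-15\qquad\text{and}\qquad|N(v,w,w')|\geq t-2.
\]
By the first bound there are $\Omega(n^2)$ square paths $x_1x_2aw$ with $w\in W$ and $a$ outside the set to be avoided. Averaging over $a$ gives (W1). The second bound gives (W2). For (W3), choose $a_3\in W\cap N(w)$ and $a_5\in N(w,a_6)$, and then $a_2\in N(a_1,w,a_3)$ and $a_4\in N(a_5,w,a_3)$.

\medskip\noindent\textbf{Case 2:} $\delta(G)\geq(\frac23-\gamma)n$.

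Now any two vertices have at least $(\frac13-2\gamma)n$ common neighbors. Call two sets $X,Y$ of at least this size, not necessarily disjoint, a \emph{sparse pair} if fewer than $\gamma n^2$ pairs in $X\times Y$ are adjacent. If there is no sparse pair, take $W=V$. Then (W1) and (W2) are immediate. For (W3), choose $a_2$ and $a_3$ greedily, and then an edge $a_4a_5$ from $N(w,a_3)$ to $N(w,a_6)$.

So let $X,Y$ be a sparse pair, and put $A=X\cap Y$ and $\theta=\sqrt\gamma$. We have $|A|>\theta n$, since otherwise $X$ and $Y\setminus X$ show that $G$ is extremal. Hence some vertex of $A$ has at most $2\theta n$ neighbors in $X\cup Y$, which gives $|X\cup Y|\leq(\frac13+\gamma+2\theta)n$. Thus the intersection $A$ of any sparse pair satisfies
\begin{equation}\label{sparse}
|A|\geq(\tfrac13-3\theta)n\qquad\text{and}\qquad 2e(A)<\gamma n^2.
\end{equation}

Let $W=\{w\in A:\deg(w,A)\leq\theta n\}$. Then $|A\setminus W|\leq\theta n$, and each $w\in W$ misses at most $5\theta n$ vertices outside $A$. In particular $|N(w,w')|\geq0.6n$ for $w,w'\in W$, which gives (W2). Property (W3) follows as before unless $N(w,a_3),N(w,a_6)$ is a sparse pair. In that case its intersection $A'$ satisfies \eqref{sparse} and $|A'\cap A|\leq\deg(w,A)\leq\theta n$. Then $A$ and $A'\setminus A$ show that $G$ is extremal, a contradiction.

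For (W1), let $B$ be the set of vertices outside $A$ that are adjacent to at least two thirds of $W$. All but $16\theta n$ vertices lie in $W\cup B$. So we can greedily extend the given edge by four vertices of $W\cup B$, with no two of those from $W$ adjacent. Two consecutive new vertices then lie in $B$, and we stop the path at them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonext}]
Put each vertex of $V\setminus D$ into $R$ independently with probability $10^{-6}$. For each of the at most $n^4$ pairs of ordered edges in Lemma \ref{connect}, repeated use of that lemma gives $\lfloor\eta n/25\rfloor$ disjoint connecting sequences $T$ outside $D$. These lie in $R$ independently, each with probability at least $10^{-144}$. By Chernoff's bound we can fix $R$ with $|R|\leq10^{-5}n$ that contains $2000$ of these sequences for every pair.

Apply Lemma \ref{cover}, and join the resulting paths cyclically through $R$, one connection at a time. This uses at most $60\cdot24<2000$ vertices of $R$, so an untouched connecting sequence is always available.
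\end{proof}

\section{Inserting the remaining vertices}

\begin{theorem}\label{insert}
If $G$ has an anchored square cycle on at least $0.999n$ vertices, then $C_n^2\subseteq G$.
\end{theorem}

We show that an optimal path or cycle leaves no triangle uncovered. It will follow that at most six vertices are uncovered, and we insert those directly.

\subsection{Lemmas}

Let $P$ be an $F$-optimal square path or cycle on at least $0.999n$ vertices, and let $v\notin P$ miss exactly $f$ vertices of $F$. If $P$ is a cycle, then
\begin{equation}\label{cyclebound}
\sigma(v,P)\leq\max\{f,1\}.
\end{equation}
To see this, delete these $f$ vertices, or any one vertex missed by $v$ if $f=0$, and apply Lemma \ref{FK}(ii) to the remaining segments. Similarly, whether $P$ is a path or a cycle, if it has $b$ disjoint segments $S$ with $\sigma(v,S)\leq-4$, then deleting these as well gives
\begin{equation}\label{pathbound}
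\sigma(v,P)\leq3+f-b.
\end{equation}

\begin{fact}\label{double}
Let $xy$ be an edge of $G-P$ and let $u_{-2}\dots u_2$ be a segment of $P$ with $u_0\notin F$. Then we cannot have both $x\in N(u_{-2},u_{-1},u_1)$ and $y\in N(u_{-1},u_1,u_2)$.
\end{fact}

\begin{proof}
Otherwise replacing $u_0$ by $xy$ lengthens $P$.
\end{proof}

\begin{lemma}\label{triangle}
If $|F|\leq9$, then $G-P$ contains no triangle of high vertices.
\end{lemma}

\begin{proof}
Suppose that $xyz$ is such a triangle. Each of its vertices $v$ has $\sigma(v,P)\geq-0.001n$, so $b\leq0.001n+12$ in \eqref{pathbound}. As $P$ has more than $0.009n$ disjoint segments on $100$ vertices, one of them avoids $F$ and contains no segment $S$ with $\sigma(v,S)\leq-4$ for any $v\in\{x,y,z\}$. We work inside this segment. There the words of $x,y,z$ contain none of
\[
00,\qquad 01010,\qquad 01011010,\qquad 1111.
\]

First we show that, apart from the first and last seven vertices, no vertex is missed by two of $x,y,z$. Suppose that $x$ and $y$ both miss $u_0$. Both are adjacent to $u_{-1}$ and $u_1$, and each is adjacent to $u_{-2}$ or $u_2$. By Fact \ref{double} they miss the same one of $u_{-2},u_2$, say $u_2$. So both have the word $1101011$ on $u_{-2}\dots u_4$. If both missed $u_{-3}$, then by the same argument both would miss $u_{-5}$, giving $01011010$. So one of them, say $x$, is adjacent to $u_{-3}$.

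Now $z\notin N(u_{-1},u_0)$ and $z\notin N(u_1,u_2)$, since otherwise we could lengthen $P$ by using
\[
u_{-3}u_{-2}\,xyz\,u_{-1}u_0\qquad\text{or}\qquad u_{-2}u_{-1}\,xyz\,u_1u_2.
\]
By symmetry about $u_1$, also $z\notin N(u_2,u_3)$ and $z\notin N(u_0,u_1)$. So the word of $z$ on $u_{-1}\dots u_3$ is $10101$. But then $u_{-2}u_{-1}\,x\,u_1\,zy\,u_3u_4$ lengthens $P$, a contradiction.

From now on we stay away from the ends of the segment. Suppose that one of the three vertices, say $z$, has the word $0111$ on $u_0\dots u_3$. Then $x$ and $y$ are adjacent to $u_0$, and one of them, say $x$, is adjacent to $u_{-1}$. Also $y\sim u_j$ for some $j\in\{1,2\}$. So $u_{-1}u_0\,xyz\,u_ju_{j+1}$ lengthens $P$.

Hence none of the words contains $111$. Among any three consecutive vertices, each of $x,y,z$ therefore misses exactly one, and they miss different ones. After renaming, $u_{-1},u_0,u_1,u_2$ are missed only by $y,z,x,y$ respectively. Then $u_{-1}u_0\,xyz\,u_1u_2$ lengthens $P$, a final contradiction.
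\end{proof}

\begin{fact}\label{small}
If $U\neq\emptyset$, $G[U]$ is triangle-free, and $\sigma(v,U)\geq-3$ for all $v\in U$, then $G[U]$ is one of the following graphs.
\[
\begin{array}{c|ccccc}
G[U]&K_1&K_2&K_{1,2}&K_{2,2}&K_{3,3}\\\hline
\sigma(v,U)&-2&-1&-3\text{ (ends)},\ 0\text{ (center)}&-2&-3
\end{array}
\]
\end{fact}

\begin{proof}
We have $\frac23|U|-1\leq\delta(G[U])\leq\frac12|U|$. So $|U|$ is $1,2,3,4$ or $6$, with minimum degree $0,1,1,2$ or $3$ respectively, and this determines the graph.
\end{proof}

\subsection{Completing the cycle}

\begin{proof}[Proof of Theorem \ref{insert}]
Suppose that $C_n^2\not\subseteq G$. By \eqref{ore}, a vertex that misses a very low vertex has $\sigma\geq20$. If $3\mid n$, then $\sigma(v)$ is always a multiple of $3$, so a vertex that misses a low vertex has $\sigma\geq3$.

\medskip\noindent\textbf{Case 1:} $3\mid n$ and the given cycle satisfies (B).

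Let $P$ be an $L$-optimal square cycle and let $U=V\setminus P$. By Lemma \ref{triangle}, $G[U]$ is triangle-free. If $v\in U$ misses $f\geq1$ low vertices, then $\sigma(v)\geq f$, because $|L_0|\leq3$ and $|L|\leq9$. So \eqref{cyclebound} gives $\sigma(v,U)=\sigma(v)-\sigma(v,P)\geq-1$ for all $v\in U$, with equality only if $f=0$ and $\sigma(v,P)=1$. By Fact \ref{small}, $U$ is an edge $xy$, and equality holds for both $x$ and $y$.

Deleting from $P$ any vertex missed by $x$ leaves a segment $S$ with $\sigma(x,S)=3$. By Lemma \ref{FK}(ii), every initial segment $I$ of $S$ has $\sigma(x,I)\geq0$. Thus every $0$ in the cyclic word of $x$ is followed by $11$. As $\sigma(x,P)=1$, one run of ones has length three and all the others have length two. The same holds for $y$. By Fact \ref{double}, no vertex is missed by both.

Let $u_{-1}u_0u_1$ be the run of three neighbors of $y$. Then $y$ misses $u_{-2}$ and $u_2$, so $x$ is adjacent to both. If $x\sim u_0$, then by symmetry we may assume $x\sim u_{-1}$, and we insert $xy$ between $u_{-1}$ and $u_0$. If $x\not\sim u_0$, apply Lemma \ref{FK}(i) to the segment that starts with the run of three neighbors of $x$ and ends at $u_{-1}$. The rearranged segment ends in $xu_{-1}$, and we insert $y$ between $u_{-1}$ and $u_0$. Either way $C_n^2\subseteq G$.

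\medskip\noindent\textbf{Case 2:} The given cycle satisfies (A), or it satisfies (B) and $3\nmid n$.

Put $F=\emptyset$ under (A) and $F=L_1$ under (B). Consider the square paths $P=a_1a_2a_3\dots b_3b_2b_1$ containing $F$ for which $Q=b_2b_1a_1a_2$ is a square path, with $Q\subseteq L$ under (A) and $L_0\subseteq Q$ under (B). Cutting the given cycle produces one. Choose $P$ of maximum value, so that $P$ is $F$-optimal and closes up to a square cycle. It contains $L$: this is clear under (B), and under (A) any missing low vertex could be appended. So $U=V\setminus P$ is non-empty and spans no triangle, by Lemma \ref{triangle}.

Let $v\in U$. By \eqref{pathbound}, $\sigma(v,U)\geq-3$ if $v$ misses no vertex of $F$, and $\sigma(v,U)\geq20-12$ otherwise. So Fact \ref{small} applies, and it shows that the second alternative never occurs. Hence $\sigma(v,S)\leq3$ for every segment $S$ of $P$. If $I$ is an initial and $J$ a final segment of $P$, disjoint and possibly empty, it follows that
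\begin{equation}\label{ends}
\sigma(v,I)+\sigma(v,J)\geq\sigma(v,P)-3.
\end{equation}
In particular,
\begin{equation}\label{start}
\text{if $\sigma(v,P)=3$, then from either end the word of $v$ begins with $(110)^j111$ for some $j\geq0$.}
\end{equation}

\smallskip\noindent\textbf{Case 2.1:} Some $x\in U$ misses a vertex of $Q$.

By \eqref{start} we have $\sigma(x,P)\leq2$, and so $\sigma(x)\leq2$ by Fact \ref{small}. If $3\mid n$, then $Q\subseteq L$ would give $\sigma(x)\geq3$. So $3\nmid n$, and every $v\in U$ has $\sigma(v)\geq1$. Hence $\sigma(v,U)\geq-2$ for all $v\in U$, and $\sigma(x,U)\geq-1$. By Fact \ref{small}, $U$ is an edge $xy$ and $\sigma(x,P)=2$. Since $\sigma(y,P)\in\{2,3\}$ has the same residue modulo $3$, it also equals $2$.

By \eqref{ends}, each of $x,y$ is adjacent to $a_1$, to $b_1$, and to at least one of $a_2,b_2$. We can insert $xy$ or $yx$ between $b_1$ and $a_1$ unless both miss the same one of $a_2,b_2$, say $a_2$. In that case \eqref{ends} with $I=a_1a_2$ shows that both words, read from $b_1$, begin with $111$ or $11011$. By Fact \ref{double}, one of the two vertices, say $x$, is adjacent to $b_3$. Inserting $xy$ between $b_2$ and $b_1$ gives $C_n^2$.

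\smallskip\noindent\textbf{Case 2.2:} Every vertex of $U$ is adjacent to all of $Q$.

Let $m=|U|$. If $m\leq2$, insert $U$ between $b_1$ and $a_1$. Otherwise we choose an ordinary Hamiltonian path $x_1\dots x_m$ of $G[U]$ so that, after reversing $P$ if necessary, $x_m$ has a word $(110)^j111$ on some initial segment $I$ of $P$.
\begin{itemize}
\item If $m=3$, then $\sigma(x_3,P)=3$, and \eqref{start} applies.
\item If $m=4$, then $\sigma(v,P)\geq2$ for all $v\in U$. Suppose that no vertex of $U$ is adjacent to $a_3$ or $b_3$. By \eqref{ends}, each word begins with $1101$ from both ends, and with $11011$ from at least one end. This contradicts Fact \ref{double}. So we may assume that $x_4\sim a_3$.
\item If $m=6$, then \eqref{start} applies to all of $U$. By Fact \ref{double}, each edge of $G[U]$ has an endpoint adjacent to $a_3$ and an endpoint adjacent to $b_3$. Label an edge as $x_1x_6$ so that $x_1\sim b_3$, and so that $x_6\sim a_3$ if both endpoints are adjacent to $b_3$. Then $I$ avoids $b_3,b_2,b_1$. Take any Hamiltonian path of $K_{3,3}$ from $x_1$ to $x_6$.
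\end{itemize}
Apply Lemma \ref{FK}(i) to the reverse of $I$. We obtain a square path $a_1x_ma_2\dots b_2b_1$ on $P\cup\{x_m\}$, which still ends with $b_3b_2b_1$ if $m=6$. Keep its part from $a_2$ to $b_2$. For $m=3$, $4$ and $6$ respectively, close it up by
\[
b_2b_1\,x_1x_2\,a_1\,x_3\,a_2,\qquad
b_2b_1\,x_1x_2\,a_1\,x_3x_4\,a_2,\qquad
b_2\,x_1x_2\,b_1\,x_3x_4\,a_1\,x_5x_6\,a_2.
\]
In each case $C_n^2\subseteq G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{ext} or Theorem \ref{nonext}, $G$ has an anchored square cycle on at least $0.999n$ vertices. By Theorem \ref{insert}, $C_n^2\subseteq G$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{C} P. Ch\^au, An Ore-type theorem on Hamiltonian square cycles, \emph{Graphs Combin.} 29 (2013), 795--834.
\bibitem{CDK} P. Ch\^au, L. DeBiasio and H. A. Kierstead, P\'osa's conjecture for graphs of order at least $2\times10^8$, \emph{Random Structures Algorithms} 39 (2011), 507--525.
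\bibitem{DFK} L. DeBiasio, S. Faizullah and I. Khan, Ore-degree threshold for the square of a Hamiltonian cycle, \emph{Discrete Math. Theor. Comput. Sci.} 17 (2015); arXiv:1403.0776.
\bibitem{D} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.
\bibitem{E} P. Erd\H{o}s, Problem 9, in \emph{Theory of Graphs and its Applications} (M. Fiedler, ed.), Prague, 1964.
\bibitem{FK1} G. Fan and H. A. Kierstead, The square of paths and cycles, \emph{J. Combin. Theory Ser. B} 63 (1995), 55--64.
\bibitem{FK2} G. Fan and H. A. Kierstead, Hamiltonian square-paths, \emph{J. Combin. Theory Ser. B} 67 (1996), 167--182.
\bibitem{FK3} G. Fan and H. A. Kierstead, Partitioning a graph into two square-cycles, \emph{J. Graph Theory} 23 (1996), 241--256.
\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, On the square of a Hamiltonian cycle in dense graphs, \emph{Random Structures Algorithms} 9 (1996), 193--211.
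\bibitem{LS} R. Lang and N. Sanhueza-Matamala, On sufficient conditions for spanning structures in dense graphs, arXiv:2110.14547.
\bibitem{LSS} I. Levitt, G. N. S\'ark\"ozy and E. Szemer\'edi, How to avoid using the Regularity Lemma: P\'osa's conjecture revisited, \emph{Discrete Math.} 310 (2010), 630--641.
\bibitem{O} O. Ore, Note on Hamilton circuits, \emph{Amer. Math. Monthly} 67 (1960), 55.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.
\end{thebibliography}

\end{document}
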